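\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\kb}{\bar k}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tenscat}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

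\title[The direct problem for $t$-motives]{Degree bounds and the direct problem in the Picard-Vessiot theory of $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the degree of the Galois group of a rigid analytically trivial $t$-motive is bounded in terms of the size and the $t$-degree of a defining matrix. The bound is independent of the characteristic, the field of definition and the coefficients. We also give an algorithm which computes the Picard-Vessiot ring and the Galois group.\\
It follows that the ideal of all algebraic relations among the periods of a $t$-motive is generated in uniformly bounded degree and can be computed. In particular, algebraic independence of such periods is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Picard-Vessiot theory attaches to a linear functional equation a ring of solutions and a group scheme, which together describe the algebraic relations among the solutions. Maurischat \cite{Mau} derived the existence and the basic properties of these objects from a few categorical axioms. Applications also require a solution of the \emph{direct problem}: to determine the ring and the group from the equation. Hrushovski \cite{Hru} solved this problem for differential equations over $\overline{\mathbb Q}(x)$, and Feng \cite{Fen} solved it for the shift.\\
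Here we treat the Frobenius difference equations of $t$-motives (cf.~\cite[Rem.~5.15]{Mau}). In this setting the group also governs relations among \emph{numbers}: Papanikolas \cite{Pap} proved that its dimension is the transcendence degree of the periods.

Consider a rigid analytically trivial $t$-motive given by an $n\times n$ matrix whose entries have degree at most $h$ in $t$. Our first main result is that its Galois group has degree at most $D(n,h)$, a number depending on nothing but $n$ and $h$ (Thm.~\ref{thm:uniform}). There is also the explicit bound
$$(n!\,n^3he)^{n^2},$$
where $e$ is the inseparable degree of the field of definition over $\FF_q(\theta)$ (Thm.~\ref{thm:explicit}). The ideal of algebraic relations among the periods is generated within the same bounds (Cor.~\ref{cor:periods}).\\
Our second main result solves the direct problem: the Picard-Vessiot ring, the Galois group and the ideal of relations among the periods are computable (Thm.~\ref{thm:algorithm}). Hence one can decide whether given periods are algebraically independent (Cor.~\ref{cor:decide}). No purity or semisimplicity is assumed.

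We do not estimate the running time of the algorithm. The number $D(n,h)$ comes from a compactness argument and is not made explicit. Rigid analytic triviality, which is needed for the periods to exist, is a hypothesis and is not tested.

\medskip
\paragraph{\bf Characteristic zero}
The algorithms of Hrushovski and Feng first enclose the Galois group in a group whose degree is bounded in terms of $n$, and then deal with a remaining finite group and torus. See \cite{AMP} for the bounds and \cite{FW} for applications to families. The Galois group itself is not bounded in terms of the degree of the equation, as $xy'=ay$ with $a\in\mathbb Q$ shows.\\
The group theory behind this approach fails in characteristic $p$. Jordan's theorem on finite subgroups is false there, and graphs of Frobenius maps and kernels of additive polynomials give connected subgroups of arbitrarily large degree. In our setting the field of constants $\FF_q(t)$ is moreover imperfect.

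\medskip
\paragraph{\bf The setting of $t$-motives}
Anderson introduced $t$-motives in \cite{And}. Following \cite{ABP} and \cite{Pap}, their Galois groups have been determined one family at a time. Examples are Carlitz logarithms \cite{Pap}, zeta values \cite{CY}, periods and logarithms of Drinfeld modules \cite{CP}, and prolongations of the Carlitz motive \cite{Mau2}. Maier \cite{Mai} constructed Frobenius equations with prescribed semisimple groups. For mixed motives, Hartl and Juschka \cite{HJ} identify the Galois group with the group of Pink's Hodge structure, which is defined in terms of the periods.\\
The closest algorithmic result known to us is due to Kuhn and Pink \cite{KP}, who compute endomorphism rings of Drinfeld modules. We know of no earlier degree bound or algorithm for the Galois groups of general $t$-motives.

\medskip
\paragraph{\bf The method}
We treat separately the subgroup generated by all tori and the unipotent quotient by it. For the former we adapt Serre's Frobenius tori \cite{Ser}, using the density theorem of Stalder \cite{Sta}, which goes back to Tamagawa. As in \cite{Hru}, a group generated by connected pieces of bounded degree has bounded degree. The unipotent quotient is controlled by polar parts at the singular point of the equation, in the manner of the residue criteria for rational summation. The essential new point here is a uniform bound for the additive relations among polar parts.\\
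As in \cite{KP}, the algorithm runs two searches side by side. One produces groups containing the Galois group, and the other looks for a certificate of equality.

\medskip
Section \ref{sec:additive} proves the bound for additive relations. Section \ref{sec:setup} fixes the setting and states the results we quote, and Section \ref{sec:groups} collects the group theory. Tori and additive characters are studied in Sections \ref{sec:tori} and \ref{sec:characters}. The degree bounds follow in Section \ref{sec:bounds}, and the algorithm in Section \ref{sec:algorithm}.

\section{A theorem on additive polynomials}\label{sec:additive}

Throughout, $q$ is a power of a prime $p$, and $Q=\FF_q(t)$. Let $\ell\supseteq\FF_q$ be a field, let $\alpha\in\ell$ be transcendental over $\FF_q$, and put $z=t-\alpha$. Then $Q\subseteq\ell[[z]]$. We call
$$\cN=\ell((z))/\ell[[z]]$$
the space of \emph{polar parts}, and write $\ord f\geq0$ for the pole order of $f\in\cN$. Multiplication by $Q^\times$ preserves $\ord$. The $p$-th power map $F$ makes $\cN$ a left module over the skew polynomial ring $Q[F]$. The additive polynomials in $r$ variables over $Q$ form a free left $Q[F]$-module of rank $r$.

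\begin{thm}\label{thm:additive}
Let $m\geq1$, and let $f=(f_1,\dots,f_r)\in\cN^r$ with $\ord f_i\leq m$. Then the $Q[F]$-module $I$ of additive polynomials $P$ over $Q$ with $P(f)=0$ is generated by polynomials of degree at most $(m+2r)^{r(m+1)+1}$.
\end{thm}

\begin{proof}
Let $\cM$ be the $Q[F]$-module generated by the $f_i$, and let $\cM_j$ be its subspace of elements of pole order at most $j$. Dimensions are taken over $Q$.

\textbf{1) An inequality}

If $g_0,\dots,g_{p-1}\in\cN$ have maximal pole order $o\geq1$, then
\begin{equation}\label{eq:order}
\ord\Bigl(\sum_{i<p}t^ig_i^p\Bigr)\geq p(o-1)+1.
\end{equation}
Indeed, let $a_i$ be the coefficient of $z^{-o}$ in $g_i$. Up to terms of pole order at most $p(o-1)$, the sum equals $z^{-po}\sum a_i^pt^i$. The non-zero polynomial $\sum a_i^pt^i$ vanishes at $\alpha$ to order less than $p$.

Since $Q=\bigoplus_{i<p}t^iQ^p$, induction on $l$ gives the following consequence. If all non-trivial $Q$-linear combinations of $g_1,\dots,g_d$ have pole order greater than $j\geq0$, then all non-trivial combinations of $g_1^{p^l},\dots,g_d^{p^l}$ have pole order greater than $jp^l$.

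\textbf{2) The dimension of $\cM_m$}

We claim that $\dim\cM_{pj}/\cM_j\leq r$ for $j\geq1$. Let $g_1,\dots,g_d\in\cM_{pj}$ be independent modulo $\cM_j$. The elements $g_i^{p^{l'}}$ with $l'<l$ have pole order at most $jp^l$. By Step 1, the whole family $(g_i^{p^l})_{i,l}$ is therefore linearly independent. For some constant $C$, its members with $l\leq J$ lie in the span of the $f_i^{p^l}$ with $l\leq J+C$. Hence $d(J+1)\leq r(J+C+1)$ for all $J$, and $d\leq r$.

Next let $\Lambda\subseteq\cM_1$ be a finite dimensional subspace, and let $W\subseteq\cM_p$ be the span of $F(\Lambda)$. Step 1 gives $\dim W=\dim\Lambda$. The space $W$ is stable under $d/dt$. Put $W_o=W\cap\cM_o$. For $1\leq o<p$, differentiation induces an injective $Q$-linear map $W_o/W_{o-1}\to W_{o+1}/W_o$. Thus $\dim W_1\leq\dim W/W_1\leq r$. We conclude that
$$\dim\cM_1\leq2r\quad\text{and}\quad\dim\cM_m\leq r(m+1).$$

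\textbf{3) A bound depending on $p$}

Let $\cP_J$ be the space of additive polynomials $P$ of degree at most $p^J$ with $P(f)\in\cM_m$. Let $\Lambda_J\subseteq\cM_m$ be its image under evaluation at $f$. Every $P\in\cP_{J+1}$ can be written as
\begin{equation}\label{eq:split}
P=L+\sum_{i<p}t^iP_i^p
\end{equation}
with $L$ linear and $P_i$ additive of degree at most $p^J$. By \eqref{eq:order}, all $P_i$ lie in $\cP_J$. Hence
$$\Lambda_{J+1}=\cM_m\cap\bigl(\Lambda_0+Q\cdot F(\Lambda_J)\bigr),$$
and the increasing sequence $(\Lambda_J)$ is constant from some $J_0\leq r(m+1)$ on.

Let $I'$ be the submodule generated by $I\cap\cP_{J_0+1}$. As $\Lambda_{J_0+1}=\Lambda_{J_0}$, we have $\cP_{J_0+1}\subseteq\cP_{J_0}+I'$. Suppose that $\cP_J\subseteq\cP_{J_0}+I'$. Reducing the $P_i$ in \eqref{eq:split} modulo $I'$ gives
$$\cP_{J+1}\subseteq\cP_{J_0+1}+I'=\cP_{J_0}+I'.$$
So this inclusion holds for all $J$, and $I=I'$. Thus $I$ is generated in degree at most $p^{r(m+1)+1}$, which proves the theorem for $p<m+2r$.

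\textbf{4) Large characteristic}

Let $p\geq m+2r$, and write $P\in I$ as in \eqref{eq:split}. The element $w=\sum t^iP_i(f)^p$ has pole order at most $m<p$, so $P_i(f)\in\cM_1$ by \eqref{eq:order}. If $w\neq0$, its successive derivatives include elements of each pole order $m,\dots,p$. They lie in the span of $F(\cM_1)$, whose dimension is at most $2r<p-m+1$. Hence $w=0$. By \eqref{eq:order}, all $P_i$ lie in $I$, and so does $L$. By induction on the degree, $I$ is generated by linear forms.
\end{proof}

\section{Setup and basic properties}\label{sec:setup}

Let $\mathbb C_\infty$ be a completed algebraic closure of $\FF_q((1/\theta))$, and let $\kb$ be the algebraic closure of $\FF_q(\theta)$ in it. Let $\TT$ be the Tate algebra of power series in $t$ over $\mathbb C_\infty$ converging for $|t|\leq1$. Its field of fractions $\LL$ carries the Gauss norm $\|\cdot\|$. The automorphism $\tau$ fixes $t$ and raises coefficients to the $q$-th power. One has $\LL^\tau=Q$ \cite[Lemma 3.3.2]{Pap}. We fix an algebraic closure $\Omega$ of $Q$.

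For us, a \emph{rigid analytically trivial $t$-motive} is given by the following data:
\begin{enumerate}
\item[(M1)] a matrix $\Phi\in\Mat_n(\kb[t])$ with $\det\Phi\in\kb^\times\cdot(t-\theta)^s$, whose entries have degree at most $h$, where $h\geq1$;
\item[(M2)] a matrix $\Psi\in\GL_n(\TT)$ with $\tau^{-1}(\Psi)=\Phi\Psi$.
\end{enumerate}
Note that $s\leq nh$. The entries of $\Psi$ are entire \cite[Prop.~3.1.3]{ABP}. The matrix $\Psi(\theta)$ is invertible, since a zero of $\det\Psi$ at $\theta$ would force zeros at all $\theta^{1/q^i}$. We call the elements of the field $\kb(\Psi(\theta))$ the \emph{periods}. We put
$$\alpha=\theta^q,\qquad z=t-\alpha,\qquad B=\tau(\Phi),\qquad\text{so that}\quad\Psi=B\,\tau(\Psi).$$
A \emph{field of definition} is a finite extension $K\subseteq\kb$ of $\FF_q(\alpha)$ containing the coefficients of $B$. We write $K^s$ for its separable closure. Let $e$ be the inseparable degree of the smallest field of definition over $\FF_q(\alpha)$. It equals the inseparable degree over $\FF_q(\theta)$ of the extension generated by the coefficients of $\Phi$.

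Let $M$ be the space $\kb(t)^n$ with the semilinear map $B\tau$. We use the following facts from Picard-Vessiot theory (see \cite[Sect.~4]{Pap}, and \cite[Prop.~5.14, Thm.~7.4, Cor.~7.8]{Mau}).
\begin{itemize}
\item The ring $R=\kb(t)[\Psi,\det\Psi^{-1}]$ is a Picard-Vessiot ring for $M$.
\item Its Galois group is a closed subgroup $\Gamma\subseteq\GL_{n,Q}$, and $Z=\Spec R\subseteq\GL_{n,\kb(t)}$ is a $\Gamma$-torsor under right multiplication.
\item $\Gamma$ is the group of tensor automorphisms of the fibre functor $\omega\colon N\mapsto(\LL\otimes N)^\tau$ on $\tenscat M$.
\end{itemize}

For a field of definition $K$, let $M_K=(K(t)^n,B\tau)$, and let $G_K\subseteq\GL_{n,Q}$ be the Tannakian group of $\tenscat{M_K}$ with respect to $\omega$. It is the stabilizer of the spaces $\omega(N)$, where $N$ runs through the subobjects of the tensor constructions on $M_K$. Hence $G_K\supseteq\Gamma$, with equality for large $K$.

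The equation $Y=B\tau(Y)$ also has a solution $Y\in\GL_n(K^s[[t]])$. The rule $\sigma(Y)=Y\rho(\sigma)$ defines a continuous representation
$$\rho\colon\Gal(K^s/K)\to\GL_n(\FF_q[[t]]).$$
The lattice $(K[t]^n,B\tau)$ is an effective $\FF_q[t]$-motive in the sense of \cite{Sta}, and $\rho$ is its $t$-adic Tate module. Stalder proves that for any $A$-motive over a finitely generated field, semisimple or not, the Tannakian group attached to the rational Tate module at a prime other than the characteristic is the Zariski closure of the image of Galois. Subobjects over $K(t)$ correspond to saturated submotives, and any two fibre functors become isomorphic over an algebraically closed field. So the result takes the following form.

\begin{thm}[Stalder \cite{Sta}]\label{thm:density}
Over an algebraic closure of $\FF_q((t))$, the Zariski closure of the image of $\rho$ is conjugate in $\GL_n$ to $G_K$.
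\end{thm}

In particular, $G_K$ is smooth, its dimension is independent of $K$, and it is connected for large $K$. Therefore $\Gamma$ \emph{is smooth and connected, and $\Gamma=G_K^\circ$ for every $K$.}

\begin{defn}
An \emph{envelope} is a triple $(K,H,Z')$, where $K$ is a field of definition, $H\subseteq\GL_{n,Q}$ is a smooth connected closed subgroup, and $Z'\subseteq\GL_{n,K(t)}$ is a closed subscheme which is an $H$-torsor under right multiplication and satisfies $\Psi\in Z'(\LL)$.
\end{defn}

For large $K$, the triple $(K,\Gamma,Z)$ is an envelope. For any envelope we have $Z'_\LL=\Psi H_\LL$, and hence $B\,\tau(Z')=Z'$.

\begin{lemma}\label{lem:envelope}
Every envelope satisfies $G_K\subseteq H$.
\end{lemma}

\begin{proof}
Let $\tau$ act on $K(t)[X]$ by $\tau(X)=B^{-1}X$. The polynomials of degree at most $d$ form an object of $\tenscat{M_K}$, and those vanishing on $Z'$ form a subobject. Substitute $X=\Psi X'$. Then $\omega$ takes this subobject to the polynomials in $Q[X']$ of degree at most $d$ vanishing on $H$, and $G_K$ acts by left translations. Hence $G_KH=H$.
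\end{proof}

For $\beta\in\kb\setminus\bar\FF_q$ we have $Q\subseteq\kb[[t-\beta]]$. We define the set of \emph{integral points} of $Z'$ at $\beta$ by
$$Z'[\beta]=Z'\bigl(\kb((t-\beta))\bigr)\cap\GL_n\bigl(\kb[[t-\beta]]\bigr).$$

\begin{lemma}\label{lem:integral}
For every envelope and every $\beta\in\kb\setminus\bar\FF_q$, the set $Z'[\beta]$ is non-empty. Hence it is a coset of $H(\kb[[t-\beta]])$.
\end{lemma}

\begin{proof}
Spreading out the smooth scheme $Z'$ shows this for all but finitely many $\beta$. If $\beta\neq\theta$, then $B$ is invertible at $\beta^q$, so $x\mapsto B\tau(x)$ is a bijection $Z'[\beta]\to Z'[\beta^q]$. The points $\beta^{q^j}$, $j\in\mathbb Z$, are distinct. In at least one direction we can move indefinitely along them without passing between $\theta$ and $\theta^q$.
\end{proof}

We now describe the relations among the periods. The criterion of Anderson, Brownawell and Papanikolas \cite[Thm.~3.1.1]{ABP} concerns a column $\psi$ over $\TT$ with $\tau^{-1}\psi=\Phi'\psi$, where $\Phi'$ is as in (M1). It says that every $\kb$-linear relation among the entries of $\psi(\theta)$ is the value at $t=\theta$ of a $\kb[t]$-linear relation among the entries of $\psi$.

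\begin{prop}\label{prop:periods}
The Zariski closure of $\Psi(\theta)$ in $\GL_{n,\kb}$ is the fibre at $t=\theta$ of the schematic closure of $Z$ in $\GL_{n,\kb[t]}$. It is a left translate of $\Gamma_{\kb}$, where $Q\to\kb$ is given by $t\mapsto\theta$.
\end{prop}

\begin{proof}
For the first claim, apply the criterion to the column of all products of at most $d$ entries of $\Psi$, for each $d$. For the second, choose $x\in Z[\theta]$. Over $\kb[[t-\theta]]$ the schematic closure of $Z$ is $x\Gamma$.
\end{proof}

\section{Subgroups of bounded degree}\label{sec:groups}

In this section, groups are smooth closed subgroups of $\GL_n$ over an algebraically closed field. The \emph{degree} of an irreducible subvariety of $\GL_n$ is that of its closure in $\Mat_n$. We say that its ideal is \emph{generated in degree $D$} if, as an ideal in the coordinate ring of $\GL_n$, it is generated by polynomials of degree at most $D$ in the matrix entries. This property descends to any field over which the subvariety is defined.

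\begin{lemma}[cf.~{\cite[Thm.~1]{Mum}}]\label{lem:mumford}
The ideal of a smooth irreducible closed subvariety $V\subseteq\GL_n$ of degree at most $D$ is generated in degree $D$.
\end{lemma}

\begin{proof}
We may assume $V\neq\GL_n$. A general linear projection to $\mathbb A^{\dim V+1}$ maps the closure of $V$ finitely onto a hypersurface of degree at most $D$. The pull-backs of these hypersurfaces cut out $V$ as a set. Given $x\in V$, a general projection is unramified at $x$ and sends no other point of the closure to the image of $x$. The hypersurface is then smooth at this image. So the differentials of our equations span the conormal space of $V$ at $x$.
\end{proof}

A \emph{$c$-curve} is the image of a morphism from an open subset of $\mathbb P^1$ to $\GL_n$ which takes the value $1$, and whose entries are quotients of binary forms of degree $c$ with a common denominator. Conjugates of $c$-curves are $c$-curves.

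\begin{lemma}\label{lem:curves}
A subgroup $G\subseteq\GL_n$ generated by $c$-curves is closed and connected, and has degree at most $(n^2c)^{n^2}$.
\end{lemma}

\begin{proof}
The first claim is standard. Choose curves $C_1,\dots,C_d$ from the generating family such that the dimension of $C_1\cdots C_i$ is $i$ for all $i$, with $d$ maximal. The closure of $C_1\cdots C_d$ is stable under right multiplication by all the curves, so it is $G$. We obtain a generically finite dominant rational map from $(\mathbb P^1)^d$ to $G$, given by forms of multidegree $(c,\dots,c)$. By B\'ezout's theorem, $\deg G\leq d!\,c^d$, and $d\leq n^2$.
\end{proof}

For connected $H$, let $H^\flat$ be the subgroup generated by the commutators, the semisimple elements and, in characteristic $p>0$, the $p$-th powers. It is closed, connected and normal, and $H/H^\flat$ is a vector group.

\begin{lemma}\label{lem:frattini}
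In characteristic $p$, let $N\subseteq G\subseteq H$ be groups, with $H$ connected, $N$ normal in $H$, and $H/N$ unipotent. Let $\chi\colon H\to\Ga^r$ be a surjective homomorphism with $r=\dim H/H^\flat$. If $\chi(G)=\Ga^r$, then $G=H$.
\end{lemma}

\begin{proof}
The group $H^\flat$ has finite index in the kernel of $\chi$. So $GH^\flat$ has finite index in $H$, and hence equals $H$. The abstract group $U=H/N$ is nilpotent, and its exponent is a power of $p$. The image of $H^\flat$ in it is $[U,U]U^p$. A subgroup of $U$ which maps onto $U/[U,U]U^p$ maps onto $U/[U,U]$, and is therefore $U$.
\end{proof}

Over an imperfect field we need to control the degrees of equations over the field itself. Let $L$ be any field. A subgroup of $\GL_n(\bar L)$ has \emph{$L$-complexity at most $\delta$} if it is the zero set of polynomials over $L$ of degree at most $\delta$. A homomorphism from such a group to $\GL_m$ or $\Ga^m$ has $L$-complexity at most $\delta$ if $m\leq\delta$ and its coordinates are of the form $P/\det^j$, with $P$ defined over $L$ and $j,\deg P\leq\delta$.

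\begin{lemma}\label{lem:compact}
Given $n$ and $\delta$, there is a number $\delta'$ with the following property. For every field $L$ and every group $H\subseteq\GL_n(\bar L)$ of $L$-complexity at most $\delta$, the following have $L$-complexity at most $\delta'$:
\begin{enumerate}
\item the identity component $H^\circ$ and the normalizer $N(H)$;
\item some homomorphism $N(H)\to\GL_m$ whose kernel, on points, is $H$;
\item if $H$ is connected, some surjective homomorphism $H\to\Ga^r$ with $r=\dim H/H^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single pair $(L,H)$, all these objects exist over the perfect closure of $L$. Raising their equations or coordinates to a suitable power of the characteristic exponent gives objects over $L$. So some $\delta'$ works for this pair.

For fixed $n$ and $\delta$, the groups $H^\circ$, $N(H)$ and $H^\flat$ are definable in terms of the equations of $H$, uniformly over all algebraically closed fields. For $H^\flat$, note that it consists of products of a bounded number of the listed generators, and that $p$-th powers are semisimple when $p\geq n$. By quantifier elimination over $\bar L$, the assertion that a given $\delta'$ works is a first-order condition on $L$ and the coefficients of the equations of $H$. The compactness theorem, applied to the theory of fields, now gives a uniform $\delta'$.
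\end{proof}

\section{Frobenius tori}\label{sec:tori}

We return to the setting of Section \ref{sec:setup} and put
$$c=n!\,nh,\qquad D_0=(n^2c)^{n^2}.$$
Let $\Gamma_1\subseteq\Gamma$ be the subgroup generated by all tori. It is smooth, connected, normal and defined over $Q$, its formation commutes with field extension, and $\Gamma/\Gamma_1$ is unipotent \cite[Prop.~A.2.11]{CGP}.

Fix a field of definition $K$. Choose a finitely generated Dedekind subring $\cO$ with field of fractions $K$ such that $B$ has entries in $\cO[t]$, and such that $\alpha$ and the leading coefficient of $\det B$ are units of $\cO$. For a maximal ideal $x$ of $\cO$ with residue field $\FF_{q^d}$, put
$$B_x=B\,\tau(B)\cdots\tau^{d-1}(B)\bmod x.$$
The representation $\rho$ is unramified at $x$. The equation $Y=B_x\tau^d(Y)$ modulo $x$ shows that $\rho(\mathrm{Frob}_x)^{-1}$ is conjugate to $B_x$. The characteristic polynomial of $B_x$ thus has coefficients in $\FF_q[t]$. Let $\lambda_1,\dots,\lambda_n\in\Omega$ be its roots, and let $r_x$ be the rank of the multiplicative group they generate.

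The proof of the next statement follows the argument of Serre \cite{Ser}.

\begin{prop}\label{prop:tori}
\begin{enumerate}
\item For all $x$ we have $r_x\leq\operatorname{rank}\Gamma$, and equality holds for some $x$.
\item The group $\Gamma_{1,\Omega}$ is generated by $c$-curves. In particular, $\deg\Gamma_1\leq D_0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{1) Valuations of the eigenvalues}

Let $\bar\alpha$ be the residue of $\alpha$ modulo $x$, and let $\mathfrak p\in\FF_q[t]$ be its minimal polynomial, of degree $d'$. The $\lambda_i$ are integral over $\FF_q[t]$, and their product is a constant times a power of $\mathfrak p$. So they are units at all places not above $\mathfrak p$ or $\infty$.

We use the Dieudonn\'e-Manin classification in equal characteristic \cite[App.~B]{Lau}. It shows that the slopes of an isocrystal of rank $n$ have denominators at most $n$. Over a finite residue field, the slopes are the normalized valuations of the eigenvalues of the linear iterate of Frobenius.

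At $\infty$, apply this to $B\tau$ over $\FF_{q^d}((1/t))$. The slopes are at least $-h$ and have sum $-s$, so they lie in $[-h,(n-1)h]$. At $\mathfrak p$, apply it to $(B\tau)^{d'}$ over $\FF_{q^d}((t-\bar\alpha))$. The matrix of this operator is integral and its determinant has valuation $s$, so the slopes lie in $[0,nh]$.

Hence, for every place $w$ of $Q(\lambda_1,\dots,\lambda_n)$, the vector $(w(\lambda_i))_i$ is a positive multiple of a vector $\mu_w\in\mathbb Z^n$ whose entries lie in an interval of length at most $c$ containing $0$. The diagonal cocharacter with exponents $\mu_w$ is a $c$-curve. Let $T_x$ be the torus generated by these cocharacters. Only finitely many tori arise in this way.

\textbf{2) The torus $T_x$ and the group $\Gamma$}

A monomial in the $\lambda_i$ is a root of unity if and only if its exponent vector is orthogonal to all $\mu_w$. In that case its order divides $\nu=\prod_{j\leq n!}(q^j-1)$, because it lies in an extension of $Q$ of degree at most $n!$. So $\operatorname{diag}(\lambda_i)^\nu$ generates a dense subgroup of $T_x$, and $\dim T_x=r_x$. By Thm.~\ref{thm:density}, $T_x$ is conjugate to a subtorus of $G_K^\circ=\Gamma$. Thus $r_x\leq\operatorname{rank}\Gamma$.

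Let $S$ be the set of characteristic polynomials of elements of the finitely many tori $T_x$. It is a closed subset of $\mathbb A^n$ of dimension $\max_x r_x$. The characteristic polynomial of $\gamma^\nu$ lies in $S$ for all $\gamma=\rho(\mathrm{Frob}_x)$. By Chebotarev's theorem and Thm.~\ref{thm:density}, the same holds for all $\gamma\in G_K$. Letting $\gamma$ run through a maximal torus gives $\dim S\geq\operatorname{rank}\Gamma$. This proves (i).

For $x$ with equality, $T_x$ is conjugate to a maximal torus of $\Gamma_\Omega$. So every maximal torus is generated by $c$-curves, and (ii) follows from Lemma \ref{lem:curves}.
\end{proof}

\section{Additive characters}\label{sec:characters}

Let $(K,H,Z')$ be an envelope. We consider $Z'$ over $\kb(t)$. By Lemma \ref{lem:integral} we can choose $x_0\in Z'[\alpha]$ and $x_1\in Z'[\theta]$. We define a \emph{local matrix} $g$ by
$$B\,\tau(x_1)=x_0\,g.$$
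Then $g\in H(\kb((z)))$, its entries lie in $\kb[[z]]$, and $\det g$ has valuation $s$.

The rule $\tau(X)=B^{-1}X$ defines an action of $\tau$ on the functions on $Z'$. It satisfies $(\tau y)(B\tau(x))=\tau(y(x))$, so it commutes with evaluation at $\Psi$.

Let $\chi\colon H\to\Ga$ be a homomorphism defined over $Q$. A \emph{potential} for $\chi$ is a regular function $y$ on $Z'$ with
$$y(x\gamma)=y(x)+\chi(\gamma)\qquad(x\in Z',\ \gamma\in H).$$
Then $f=\tau y-y$ is $H$-invariant, so it lies in $\kb(t)$. We call $y$ \emph{reduced} if all finite poles of $f$ lie in $\bar\FF_q\cup\{\alpha\}$.

\begin{prop}\label{prop:characters}
\begin{enumerate}
\item Every $\chi$ has a reduced potential for which $f$ has the same polar part at $\alpha$ as $-\chi(g)$.
\item For any reduced potential, $\chi$ vanishes on $\Gamma$ if and only if $f$ is regular at $\alpha$.
\end{enumerate}
In particular, $\chi$ vanishes on $\Gamma$ if and only if $\chi(g)\in\kb[[z]]$.
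\end{prop}

\begin{proof}
(i) A potential $y$ exists because $\Ga$-torsors over a field are trivial. Let $\beta\in\kb\setminus\bar\FF_q$. As $\chi$ is defined over $Q$, it is integral on $H(\kb[[t-\beta]])$. So the values of $y$ on $Z'[\beta]$ all have the same polar part, and this is zero for almost all $\beta$. After subtracting an element of $\kb(t)$, we may assume that $y$ is integral on every $Z'[\beta]$.

For $x\in Z'[\beta]$ we have
$$f=\tau(y(x))-y(B\tau(x))\quad\text{in }\kb((t-\beta^q)).$$
If $\beta\neq\theta$, both terms are integral. For $x=x_1$ we obtain $f=\tau(y(x_1))-y(x_0)-\chi(g)$. This proves (i).

(ii) The character $\chi$ vanishes on $\Gamma$ if and only if $y$ is constant on the $\Gamma$-torsor $Z$, that is, if and only if $y(\Psi)\in\kb(t)$.

Suppose that $u=y(\Psi)$ lies in $\kb(t)$, so that $f=\tau u-u$. If $u$ had poles among the points $\alpha^{q^j}$, $j\in\mathbb Z$, then the first of them and the successor of the last would be two distinct poles of $f$. This is impossible for a reduced potential. Hence $u$, $\tau u$ and $f$ are regular at $\alpha$.

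Conversely, suppose that $f$ is regular at $\alpha$. Then $f\in a^{-1}\kb[t]$ for some non-zero $a\in\FF_q[t]$. Solving an Artin-Schreier equation for each coefficient gives $u\in a^{-1}\kb[t]$ with $\tau u-u=f$. Therefore $y(\Psi)-u\in\LL^\tau=Q$.
\end{proof}

\section{Degree bounds}\label{sec:bounds}

\begin{thm}\label{thm:uniform}
For all $n,h\geq1$ there is a number $D(n,h)$ such that, for every $q$ and all $\Phi,\Psi$ satisfying {\rm(M1)} and {\rm(M2)}, the Galois group $\Gamma$ has degree at most $D(n,h)$.
\end{thm}

\begin{proof}
In this proof, ``bounded'' means of $Q$-complexity at most a number depending only on $n$ and $h$. We identify groups with their $\Omega$-points. Let $g$ be a local matrix for the envelope $(K,\Gamma,Z)$.

\textbf{1) A first group containing $\Gamma$}

By Prop.~\ref{prop:tori} and Lemma \ref{lem:mumford}, the group $\Gamma_1$ is bounded. By Lemma \ref{lem:compact}, so are $N(\Gamma_1)$ and some homomorphism $\pi\colon N(\Gamma_1)\to\GL_m$ with kernel $\Gamma_1$. The group $\pi(\Gamma)$ is unipotent and defined over $Q$. After conjugating by an element of $\GL_m(Q)$, we may assume that it lies in the upper unitriangular group $U_m$. Then $H_0=\pi^{-1}(U_m)^\circ$ is a bounded connected group containing $\Gamma$, and $H_0/\Gamma_1$ is unipotent.

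\textbf{2) Lowering the dimension}

Let $H$ be a bounded connected group with $\Gamma\subsetneq H\subseteq H_0$. By Lemma \ref{lem:compact} there is a bounded surjection $\chi\colon H\to\Ga^r$ with $r=\dim H/H^\flat$. By Lemma \ref{lem:frattini}, $\chi(\Gamma)\neq\Ga^r$.

The restriction of $\chi$ to $\Gamma$ is a homomorphism over $Q$. So $\chi(\Gamma)$ is the zero set of the additive polynomials $P$ over $Q$ for which $P\circ\chi$ vanishes on $\Gamma$. By Prop.~\ref{prop:characters}, these are exactly the additive relations among the polar parts of the coordinates of $\chi(g)$. If $\chi$ has complexity at most $\delta$, these coordinates have pole order at most $\delta s\leq\delta nh$. By Thm.~\ref{thm:additive}, $\chi(\Gamma)$ is therefore cut out by polynomials over $Q$ whose degree is bounded in terms of $n$ and $h$. Hence
$$H'=\chi^{-1}(\chi(\Gamma))^\circ$$
is a bounded connected group containing $\Gamma$, and $\dim H'<\dim H$.

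Starting from $H_0$, we reach $\Gamma$ after at most $n^2$ such steps. So $\Gamma$ is bounded, and B\'ezout's theorem bounds its degree.
\end{proof}

If the inseparable degree $e$ is taken into account, we can construct the curves needed to generate $\Gamma$.

\begin{thm}\label{thm:explicit}
The group $\Gamma_\Omega$ is generated by $ce$-curves. Consequently,
$$\deg\Gamma\leq(n!\,n^3he)^{n^2}.$$
\end{thm}

\begin{proof}
Let $\Gamma'\subseteq\Gamma_\Omega$ be generated by all $ce$-curves contained in $\Gamma_\Omega$. This group is normal and stable under $\Aut(\Omega/Q)$, and it contains $\Gamma_1$ by Prop.~\ref{prop:tori}. Suppose that $\Gamma'\neq\Gamma_\Omega$. Then the quotient is a non-trivial connected unipotent group defined over the perfect closure of $Q$, so it has a non-zero homomorphism to $\Ga$ over that field. Raising this to a suitable $p$-power, we obtain a non-zero $\chi\colon\Gamma\to\Ga$ over $Q$ which vanishes on $\Gamma'$. We show that $\chi(g)$ is integral for a suitable local matrix $g$, which contradicts Prop.~\ref{prop:characters}.

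\textbf{1) A local matrix with coefficients in $\Omega$}

Let $K$ be the smallest field of definition. Then $K^s$ is the separable closure of $\FF_q(\alpha^{1/e})$. For large $j$, the scheme $\tau^j(Z)$ is defined over $K^s(t)$. As $Z=B\tau(Z)$, the same is then true of $Z$ and $\tau(Z)$. By Lemma \ref{lem:integral}, their schematic closures in $\GL_n$ over $K^s[[z]]$ are smooth with non-empty special fibre. So we can choose $x_0$ and $\tau(x_1)$ in $\GL_n(K^s[[z]])$, and then $g$ has entries in $K^s[[z]]$.

Put $\zeta=t^{1/e}-\alpha^{1/e}$, so that $\zeta^e=z$. The subfield $\FF_q(t^{1/e})$ of $K^s[[\zeta]]$ maps isomorphically onto $\FF_q(\alpha^{1/e})$ in the residue field. By Hensel's lemma, its separable closure is a coefficient field of $K^s[[\zeta]]$. This gives an embedding of $Q$-algebras $K^s[[z]]\subseteq\Omega[[\zeta]]$ with $z\mapsto\zeta^e$. We now regard $g$ as a point of $\Gamma(\Omega((\zeta)))$. Its entries are integral, and its determinant has valuation $se$.

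\textbf{2) Factorization of $g$}

Let $UT$ be a Borel subgroup of $\Gamma_\Omega$, with $U$ unipotent and $T$ a torus. The quotient $UT\backslash\Gamma_\Omega$ is proper and the quotient map is smooth. Hence $g=u\,a\,g_+$ with
$$u\in U(\Omega((\zeta))),\qquad a\in T(\Omega((\zeta))),\qquad g_+\in\Gamma(\Omega[[\zeta]]).$$
Choose a basis over $\Omega$ in which $U$ is unitriangular and $T$ is diagonal. The matrix $ua$ is integral and its determinant has valuation $se$. So $a^{-1}$ and $u$ have pole order at most $se$.

Induction along a central series of $U$ with quotients $\Ga$ gives $u=u_-u_+$, where $u_+\in U(\Omega[[\zeta]])$, and $u_-\in U(\Omega[\zeta^{-1}])$ has constant term $1$. The entries of $u_-=uu_+^{-1}$ have degree at most $se\leq ce$ in $\zeta^{-1}$. Thus $u_-$ parametrizes a $ce$-curve in $\Gamma_\Omega$, and $\chi(u_-)=0$. Since also $\chi(a)=0$, the element $\chi(g)=\chi(u_+)+\chi(g_+)$ is integral.

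Hence $\Gamma'=\Gamma_\Omega$, and the bound follows from Lemma \ref{lem:curves}.
\end{proof}

\begin{cor}\label{cor:periods}
Let $D$ be the smaller of $D(n,h)$ and $(n!\,n^3he)^{n^2}$. Then the following ideals are generated in degree $D$:
\begin{enumerate}
\item the ideal of $\Gamma$ over $Q$;
\item the ideal of algebraic relations among the entries of $\Psi$ over $\kb(t)$;
\item the ideal of algebraic relations among the entries of $\Psi(\theta)$ over $\kb$.
\end{enumerate}
Moreover, every algebraically dependent set of entries of $\Psi(\theta)$ satisfies a non-zero polynomial over $\kb$ of degree at most $D$.
\end{cor}

\begin{proof}
After extension of scalars, the three varieties are left translates of $\Gamma$ (see Prop.~\ref{prop:periods} for the third). They are therefore smooth and irreducible of degree at most $D$, and Lemma \ref{lem:mumford} applies. For the last claim, note that linear projections do not increase the degree, and that a proper subvariety of affine space of degree at most $D$ lies in a hypersurface of degree at most $D$.
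\end{proof}

\begin{rem}
The dependence on $h$ is necessary. For $\Phi=\operatorname{diag}(t-\theta,(t-\theta)^h)$ the Galois group is $\{\operatorname{diag}(a,a^h)\}$, which has degree $h$.
\end{rem}

\section{Computing the Picard-Vessiot ring}\label{sec:algorithm}

We represent elements of $\kb$ in finite extensions of $\FF_q(\theta)$ with a chosen place above $\infty$. We freely use Gr\"obner bases, quantifier elimination over algebraically closed fields, and the computation of splitting fields and divisors for global function fields.

The \emph{input} consists of $\Phi$ and a matrix $\Psi_0\in\GL_n(\kb(t))$ with $\|\Psi_0^{-1}\Psi-1\|<1$. These data determine $\Psi$. Indeed, $B_0=\Psi_0^{-1}B\tau(\Psi_0)$ satisfies $\|B_0-1\|<1$, and
$$\Psi=\Psi_0\cdot B_0\,\tau(B_0)\,\tau^2(B_0)\cdots.$$
This product allows us to compute $\Psi$ to any precision. If only $\Phi$ is given and is known to admit a solution as in (M2), we can search for a polynomial matrix $\Psi_0\in\GL_n(\TT)$ with $\|B_0-1\|<1$. The product then defines such a solution.

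\begin{lemma}\label{lem:enumerate}
For $P\in\kb(t)[X]$ one can decide whether $P(\Psi)=0$. Consequently, the envelopes can be enumerated.
\end{lemma}

\begin{proof}
Put $y=P(\Psi)$. All $\tau^i(y)$ are values at $\Psi$ of computable polynomials of degree at most $\deg P$. Linear algebra yields a non-trivial linear relation among these polynomials. After applying a power of $\tau^{-1}$, we obtain a finite relation $y=\sum_{i\geq1}b_i\tau^i(y)$ with $b_i\in\kb(t)$. Let $b=\max(1,\max_i\|b_i\|)$. As $\|\tau y\|=\|y\|^q$, either $y=0$ or $\|y\|\geq b^{-1/(q-1)}$. A sufficiently precise approximation distinguishes these cases.

The other conditions in the definition of an envelope are geometric integrality of $H$ and identities of ideals. They are decidable.
\end{proof}

\begin{prop}\label{prop:certificate}
Let $(K,H,Z')$ be an envelope. Let $\chi=(\chi_1,\dots,\chi_r)\colon H\to\Ga^r$ be a surjective homomorphism over $Q$ with $r=\dim H/H^\flat$. Let $y_i$ be a reduced potential for $\chi_i$, and put $f_i=\tau y_i-y_i$. Then $H=\Gamma$ if and only if the following conditions hold.
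\begin{enumerate}
\item There is a maximal ideal $x$ of $\cO$ with $r_x=\operatorname{rank}H$.
\item The monomials of degree at most $nD_0$ in the entries of $\rho$ span a space of functions on $\Gal(K^s/K)$ whose dimension over $\FF_q((t))$ equals the dimension of the span of the same monomials in $Q[H]$.
\item The polar parts of $f_1,\dots,f_r$ at $\alpha$ satisfy no non-zero additive polynomial over $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
For an additive polynomial $P$ over $Q$, the function $P(y_1,\dots,y_r)$ is a reduced potential for $P\circ\chi$, with associated rational function $P(f_1,\dots,f_r)$. By Prop.~\ref{prop:characters}, condition (iii) therefore means that $\chi(\Gamma)=\Ga^r$. By Thm.~\ref{thm:density} and Lemma \ref{lem:envelope}, condition (ii) means that every polynomial of degree at most $nD_0$ which vanishes on $G_K$ also vanishes on $H$.

If $H=\Gamma$, then also $G_K=H$. So (ii) and (iii) hold, and (i) follows from Prop.~\ref{prop:tori}.

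Conversely, assume the three conditions. By Prop.~\ref{prop:tori} and Lemma \ref{lem:mumford}, the ideal of $\Gamma_1$ is generated in degree $D_0$. The normalizer of $\Gamma_1$ is thus cut out by the polynomials
$$\det(X)^{D_0}\,P(X\gamma X^{-1}),$$
where $P$ runs through the generators and $\gamma$ through $\Gamma_1(\Omega)$. They have degree at most $nD_0$. They vanish on $G_K$, since $\Gamma=G_K^\circ$. By (ii), $\Gamma_1$ is normal in $H$. By (i) and Prop.~\ref{prop:tori}, $\Gamma_1$ contains a maximal torus of $H$, so $H/\Gamma_1$ is unipotent. Now (iii) and Lemma \ref{lem:frattini} give $\Gamma=H$.
\end{proof}

\begin{thm}\label{thm:algorithm}
There is an algorithm which, given a rigid analytically trivial $t$-motive as above, computes
\begin{enumerate}
\item equations over $Q$ for the Galois group $\Gamma$;
\item a presentation of the Picard-Vessiot ring $\kb(t)[\Psi,\det\Psi^{-1}]$;
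\item generators of the ideal of all algebraic relations over $\kb$ among the entries of $\Psi(\theta)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first give a procedure which takes an envelope $(K,H,Z')$ and halts if and only if $H=\Gamma$.

Compute $r=\dim H/H^\flat$ by quantifier elimination. Then search for $\chi$ and for reduced potentials $y_i$. They exist by Lemma \ref{lem:compact} and Prop.~\ref{prop:characters}, and their defining properties are decidable. It remains to test the three conditions of Prop.~\ref{prop:certificate}.

\emph{Condition} (i). The rank of $H$ is the dimension of its image under the characteristic polynomial map, so it is computable. For each $x$, the number $r_x$ is the rank of the group generated by the divisors of $\lambda_1,\dots,\lambda_n$ in their splitting field. We run through all $x$ and stop when $r_x=\operatorname{rank}H$.

\emph{Condition} (ii). Compute the dimension $\delta$ of the span of the monomials in $Q[H]$. It is an upper bound for the other dimension. Equality holds if and only if there are monomials $m_1,\dots,m_\delta$ of degree at most $nD_0$ and elements $\sigma_1,\dots,\sigma_\delta\in\Gal(K^s/K)$ with
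$$\det\bigl(m_i(\rho(\sigma_j))\bigr)\neq0\quad\text{in }\FF_q[[t]].$$
If so, this is visible modulo $t^N$ for some $N$. We compute $\rho$ modulo $t^N$ by solving $Y=B\tau(Y)$ modulo $t^N$ in a finite Galois extension of $K$. We run through $N=1,2,\dots$ and stop when a non-zero determinant appears.

\emph{Condition} (iii). By Thm.~\ref{thm:additive}, it suffices to test the $Q$-linear independence of the polar parts of a known finite list of elements $f_i^{p^l}$. Their coefficients lie in a finite extension $K'$ of $\FF_q(\alpha)$. If $(a_i)$ is a basis of this extension, the elements $a_iz^{-j}$ with $j\geq1$ form a $Q$-basis of the polar parts with coefficients in $K'$. Coordinates in this basis are found by descending induction on the pole order. So (iii) is decidable.

The procedure halts once all three conditions are confirmed. We now enumerate the envelopes by Lemma \ref{lem:enumerate} and run the procedure on all of them in parallel. Since $(K,\Gamma,Z)$ is an envelope for large $K$, one of the runs halts. Its envelope satisfies $H=\Gamma$, and hence $Z'=Z$ over $\kb(t)$. This gives the first two outputs. For the third, compute the intersection of the ideal of $Z$ with $\kb[t][X]$ and substitute $t=\theta$, as in Prop.~\ref{prop:periods}.
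\end{proof}

\begin{cor}\label{cor:decide}
Suppose we are given finitely many rigid analytically trivial $t$-motives over $\FF_q[t]$, and periods $\xi_1,\dots,\xi_m$ expressed as rational functions in the entries of their matrices $\Psi(\theta)$. Then one can compute the ideal of all algebraic relations among $\xi_1,\dots,\xi_m$ over $\kb$. In particular, their transcendence degree is computable and their algebraic independence is decidable.
\end{cor}

\begin{proof}
Apply Thm.~\ref{thm:algorithm} to the direct sum, and eliminate the matrix entries from the resulting prime ideal and the equations defining the $\xi_i$.
\end{proof}

\begin{rem}
The corollary applies, for example, to any finite collection of Carlitz logarithms of algebraic numbers \cite{Pap}, multizeta values \cite{AT}, periods and logarithms of algebraic points of Drinfeld $\FF_q[t]$-modules \cite{CP}, and hyperderivatives of the Carlitz period \cite{Mau2}. Numbers from different families may occur together.
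\end{rem}

\end{document}
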